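\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{str}[thm]{Strategy}

\begin{document}

\title{Trading Biases in Arbitrary Maker-Breaker Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players, Maker and Breaker, take turns claiming elements of a finite set, Maker $a$ at a time and Breaker $b$ at a time. Maker wins if she occupies one of several given winning sets. Raising $a$ or lowering $b$ can only help her.

Suppose instead that Breaker's bias is raised to $b'>b$. How far must Maker's bias be raised so that she keeps every game she was winning? We show that no amount suffices if $b\leq a$, and that if $b>a$, the answer is $\left(\frac{b}{b-a}\right)^{b'-b}$ up to a factor $O(a^2b'/b)$. In particular, on every hypergraph, a win for Maker at bias $(1:b)$ implies a win at bias $(a:(1-o(1))b\ln a)$ as $a,b\to\infty$, and this is asymptotically best possible. As a consequence, the Chv\'atal--Erd\H{o}s bound for the connectivity game extends, with its sharp constant, to every game with a transitive symmetry group.
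\end{abstract}

\maketitle

\section{Introduction}

A \textit{positional game} is played on a finite set $X$, the \textit{board}, equipped with a family $\mathcal{F}$ of subsets, the \textit{winning sets}. Two players share out the board, and the outcome depends on who occupies a winning set. The books \cite{beck,hkss} give an account of the subject.

In the $(a:b)$ \textit{Maker-Breaker game}, where $a$ and $b$ are positive integers, Maker claims $a$ free elements per turn and Breaker claims $b$. Maker starts, and a player who finds too few free elements takes all of them. Maker wins if she ends up owning a member of $\mathcal{F}$, and otherwise Breaker wins. In the related \textit{Waiter-Client game}, Waiter offers $b+1$ free elements in each round, Client keeps one, and Waiter tries to force a winning set on him.

Most sharp results in the area treat one game at a time. For example, Dvo\v{r}\'ak \cite{dvorak} found the asymptotic duration of the Waiter-Client triangle-factor game, as conjectured in \cite{clemens}. Statements valid for every $\mathcal{F}$ are much rarer. A recent one, due to Nenadov \cite{nenadov}, is that the threshold bias of every Waiter-Client game is $\Omega(1/p_c)$. Here $p_c$ is the density at which a random subset of $X$ contains a winning set with probability $\frac12$.

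For Maker-Breaker games, the basic statement of this kind is bias monotonicity: a win for Maker at $(a:b)$ is also a win at $(a':b')$ if $a'\geq a$ and $b'\leq b$. It says nothing when both biases increase, and individual games then behave very differently. In the diameter two game of Balogh, Martin and Pluh\'ar \cite{bmp}, Maker loses at $(1:1)$ but wins at $(2:b)$ with $b$ a power of the number of vertices. If instead she has to meet each of many disjoint pairs, she wins at $(1:1)$ but loses at $(a:2)$, for any fixed $a$.

Our aim is to describe all the implications between biases that hold for every game. Let $A(a,b,b')$ be the least $a'$ such that Maker wins the $(a':b')$ game on every $(X,\mathcal{F})$ on which she wins the $(a:b)$ game. If there is no such $a'$, put $A(a,b,b')=\infty$. For $b'\leq b$ we have $A(a,b,b')=a$, as a board consisting of one winning set of size $a$ shows. For $b'>b$, it is not obvious that $A(a,b,b')$ is ever finite.

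\begin{thm}\label{main}
Let $a,b,b'$ be positive integers with $b'>b$. If $b\leq a$, then $A(a,b,b')=\infty$. If $b>a$, then
$$\left(\frac{b}{b-a}\right)^{b'-b}-1\ \leq\ A(a,b,b')\ \leq\ 111\,a^2\,\frac{b'}{b}\left(\frac{b}{b-a}\right)^{b'-b}.$$
\end{thm}

The upper bound depends on neither the board nor the winning sets. The lower bound comes from the \textit{box game} of Chv\'atal and Erd\H{o}s \cite{ce}, in which Breaker tries to occupy one of several disjoint sets. So Theorem \ref{main} says that the box game is close to extremal among all Maker-Breaker games. The most important case is that of Maker's bias one.

\begin{cor}\label{logcor}
Let $b\geq2$ and $a\geq3$. If Maker wins the $(1:b)$ game on $(X,\mathcal{F})$, then she wins the $(a:b')$ game on $(X,\mathcal{F})$ whenever
$$b'\leq(b-1)(\ln a-\ln\ln a-4).$$
For every $b'>b(1+\ln(a+1))$, this implication fails for some $(X,\mathcal{F})$.
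\end{cor}

Read from Breaker's side, this says that any strategy of his that withstands $a$ moves of Maker at a time can be run against single moves with about $\ln a$ times less bias. Chv\'atal and Erd\H{o}s \cite{ce} gained such a factor in the connectivity game on $K_n$, which they showed Breaker wins with bias $(1+o(1))n/\ln n$. We obtain their bound for all symmetric games. A \textit{cover} of a family is a set meeting all its members.

\begin{cor}\label{transcor}
For every $\varepsilon>0$ there is $r$ such that the following holds. Assume that the automorphism group of $(X,\mathcal{F})$ is transitive on $X$, that a smallest cover of $\mathcal{F}$ has size $\tau\geq1$, and that $|X|\geq r\tau$. Then Breaker wins the $(1:b)$ game whenever
$$b\geq1+(1+\varepsilon)\frac{\tau}{\ln(|X|/\tau)}.$$
\end{cor}

For connectivity, $\tau=n-1$ and $|X|/\tau=n/2$. The constant $1+\varepsilon$ is therefore best possible, by a theorem of Gebauer and Szab\'o \cite{gs}.

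These results fall short of the Maker-Breaker counterpart of Nenadov's theorem, which would say that Breaker wins every game with bias $O(1/p_c)$. We have not been able to prove that. Corollary \ref{transcor} gives it only for transitive games with $p_c=O(\ln(|X|/\tau)/\tau)$.

In Section \ref{section2}, we introduce safe positions and prove the two facts about the box game that we need. In Section \ref{section3}, we give a strategy of Breaker for occupying one of many overlapping sets, and deduce Theorem \ref{main} and its corollaries.

\section{Safe positions and disjoint boxes}\label{section2}

A \textit{position} is a pair $(M,B)$ of disjoint subsets of $X$, owned by Maker and Breaker respectively. We begin with a standard fact.

\begin{obs}\label{mono}
Fix the biases and the player to move. If Breaker wins from $(M,B)$, then he wins from every position $(M',B')$ with $M'\subseteq M$ and $B'\supseteq B$.
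\end{obs}

\begin{proof}
Breaker follows his winning strategy in an imaginary game started from $(M,B)$. When Maker claims an element that is already hers in the imaginary game, he gives her an arbitrary free element there instead. When the strategy asks for an element that he already owns in reality, he claims an arbitrary free element. Maker's real set always lies inside her imaginary set, so she loses.
\end{proof}

The same argument shows that allowing Breaker to claim fewer elements than his bias does not change the winner, and from now on we allow it. We also regard play as continuing with empty turns once the board is full.

The next definition measures how much room Breaker has in a fixed $(a':b')$ game.

\begin{defin}\label{safedef}
A position $(M,B)$ is $r$-safe if, for every set $T$ of at most $r$ free elements, Breaker wins the $(a':b')$ game from $(M\cup T,B)$ when he is to move. A reply in $(M,B)$ is a set $R$ of at most $b'$ free elements such that $(M,B\cup R)$ is $a'$-safe.
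\end{defin}

By Observation \ref{mono}, a position is $a'$-safe exactly when Breaker wins the $(a':b')$ game from it with Maker to move. An $r$-safe position stays $r$-safe if Maker loses elements or Breaker gains them. If Maker gains $i\leq r$ elements, it becomes $(r-i)$-safe.

\begin{obs}\label{replies}
In an $r$-safe position, the family of replies has no cover of size at most $r$.
\end{obs}

\begin{proof}
Let $T$ be a set of at most $r$ elements, which we may assume are free. Let $R$ be a winning move of Breaker from $(M\cup T,B)$. Then $R$ is disjoint from $T$, and $(M\cup T,B\cup R)$ is $a'$-safe. Hence so is $(M,B\cup R)$, which means that $R$ is a reply.
\end{proof}

We now turn to the box game, which was introduced in \cite{ce} and studied further in \cite{hlv} and, with two biases, in \cite{hrs}. The next two lemmas are versions of the bounds in those papers. We prove them because we need these particular forms. Whenever $b>a$, we write
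$$\gamma=\frac{b}{b-a}.$$

\begin{lemma}\label{boxwin}
Let $b>a$ and $t\geq1$. Assume that Breaker is to move in an $(a:b)$ game, and that there are $m\geq2a\gamma^t$ disjoint sets of free elements, each of size at most $b+t$. Then he can occupy one of them while Maker claims fewer than $m$ elements.
\end{lemma}

\begin{proof}
Call these sets boxes. After each turn of Maker, Breaker discards $a$ of the remaining boxes (all of them, if fewer remain), including every box she has entered. He performs $t$ sweeps. In a sweep, he goes through the remaining boxes and claims one free element from each. The sweeps follow one another without regard to where his turns end, and he stops as soon as he owns a whole box.

Assume he has not stopped by the end of the last sweep. Let $T_i$ be the number of elements he claims in the first $i$ sweeps, and put $u_i=m+a-aT_i/b$. When sweep $i+1$ starts, Maker has had $\lfloor T_i/b\rfloor$ turns. So if $u_i\geq0$, at most $u_i$ boxes remain. Then $T_{i+1}-T_i\leq u_i$, and hence $u_{i+1}\geq u_i/\gamma$. By induction, $u_t\geq(m+a)\gamma^{-t}>2a$, which gives
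$$a\lceil T_t/b\rceil<aT_t/b+a<m.$$
Breaker ends his turn when the last sweep is over. After Maker's answer, she has claimed fewer than $m$ elements and fewer than $m$ boxes have been discarded. Any remaining box has at most $b$ free elements and none of Maker's, so Breaker completes it.
\end{proof}

\begin{lemma}\label{boxlose}
Let $t\geq1$, and let the board consist of $m$ disjoint boxes of size $b+t$. Assume that either $b\leq a$, or $b>a$ and $m<\gamma^t$. Then in the $(a:b)$ game, Maker can claim an element of every box.
\end{lemma}

\begin{proof}
Call a box open if Maker has not entered it, and let its load be the number of Breaker's elements in it. In each turn, Maker enters the $a$ open boxes of largest load, or all open boxes if there are fewer. It suffices to show that after each of her turns, every open box has load less than $t$, since Breaker can then never fill one.

Assume this first fails after her turn $T$. For $1\leq i\leq t$, let $r_i$ be the largest $r$ such that an open box of load at least $i$ existed after each of her turns $T-r+1,\dots,T$. All loads are zero after her first turn, so $T>r_1\geq\dots\geq r_t\geq1$.

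In each of her last $r_i$ turns, Maker entered $a$ boxes of load at least $i$. Together with a box of load at least $t$ that is still open, this gives $m_i=ar_i+1$ boxes. They were all open after her turn $T-r_i$, and so had load less than $i$ at that time. Thus each received its $i$th element of Breaker between her turns $T-r_i$ and $T$.

Breaker had $r_i$ turns in this period, and it contains the corresponding period for every $l\geq i$. Therefore $br_i\geq m_i+\dots+m_t$. Writing $v_i=1+\frac ab(m_i+\dots+m_t)$ and $v_{t+1}=1$, we get $m_i\geq v_i$, and so
$$v_{i+1}=v_i-\frac ab\,m_i\leq\left(1-\frac ab\right)v_i.$$
If $b\leq a$, this is impossible, as all the $v_i$ are positive. If $b>a$, it gives $m\geq m_1\geq v_1\geq\gamma^t$, which is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section3}

For the upper bound, Breaker will imitate a single move of the $(a':b')$ game by many moves of the $(a:b)$ game. Observation \ref{replies} provides him with many replies, but they may overlap arbitrarily. We show that he can nevertheless occupy one almost as easily as if they were disjoint.

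Until the end of the proof of Proposition \ref{coverprop}, fix $a<b<b'$ and a position of an $(a:b)$ game with Breaker to move. Fix also a family $\mathcal{R}$ of sets of free elements, each of size at most $b'$. Put
$$s=\left\lfloor\frac{b}{8a}\right\rfloor,\qquad n_t=\lceil4a\gamma^t\rceil,\qquad j=\left\lfloor55\,a^2\,\frac{b'}{b}\,\gamma^{b'-b}\right\rfloor.$$

\begin{defin}
A member of $\mathcal{R}$ is alive if Maker owns none of its elements. Its remainder is the set of its free elements. A sequence of sets $Q_1,\dots,Q_m$ is scattered if $|Q_i\cap(Q_1\cup\dots\cup Q_{i-1})|\leq s$ for every $i$.
\end{defin}

Breaker's strategy rests on a dichotomy like the one in the sunflower lemma of Erd\H{o}s and Rado \cite{er}. Either many remainders are nearly disjoint, or the union of a few of them meets all the others substantially.

\begin{str}\label{strat}
Breaker plays in stages, each starting on his turn and carrying an integer label. The first label is $b'-b$. In a stage with label $t$, he acts as follows.
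\begin{itemize}
\item[(i)] If some alive member has a remainder of size at most $b$, he claims that remainder and stops.
\end{itemize}
Otherwise, he greedily builds a scattered sequence $Q_1,\dots,Q_m$ of remainders of alive members, until $m=n_t$ or the sequence cannot be extended.
\begin{itemize}
\item[(ii)] If $m<n_t$, he claims elements of $U=Q_1\cup\dots\cup Q_m$, as many per turn as he can, until none is free. On his next turn, he starts a stage with label $t-s-1$.
\item[(iii)] If $m=n_t$, he occupies one of $Q_1,\dots,Q_m$ as in Lemma \ref{scattered} below, and stops.
\end{itemize}
\end{str}

\begin{prop}\label{coverprop}
Assume that $\mathcal{R}$ has no cover of size at most $j$. Then, following Strategy \ref{strat}, Breaker occupies a member of $\mathcal{R}$ while Maker claims at most $j$ elements.
\end{prop}

We first record the meaning of the labels.

\begin{lemma}\label{labels}
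At the start of a stage with label $t$, every alive member has a remainder of size at most $b+t$.
\end{lemma}

\begin{proof}
This holds for the first stage. In a stage of type (ii), the sequence cannot be extended, so the remainder of every alive member has at least $s+1$ elements in $U$. None of these is free at the end of the stage.
\end{proof}

Next, we deal with stages of type (iii).

\begin{lemma}\label{scattered}
Let $t\geq1$ and $n=n_t$. Let $Q_1,\dots,Q_n$ be a scattered sequence of sets of free elements, each of size at most $b+t$. Then Breaker, moving first, can occupy one of them while Maker claims at most $2n$ elements.
\end{lemma}

\begin{proof}
Let $d(x)$ be the number of indices $i$ with $x\in Q_i$, and call $x$ shared if $d(x)\geq2$. We have
$$\sum_{x\text{ shared}}(d(x)-1)=\sum_{i=1}^n|Q_i\cap(Q_1\cup\dots\cup Q_{i-1})|\leq ns.$$
So there are at most $ns$ shared elements, and the sum of $d(x)$ over them is at most $2ns$.

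As long as at least $b$ shared elements are free, Breaker claims a set $S$ of $b$ of them with the largest values of $d$. Every element $x$ that is still free then satisfies $d(x)\leq\frac1b\sum_{y\in S}d(y)$. So Maker's answer meets at most $\frac ab\sum_{y\in S}d(y)$ of the sets $Q_i$. Over all these rounds, she enters at most
$$\frac ab\cdot2ns\leq\frac n4$$
of the sets.

Once fewer than $b$ shared elements are free, Breaker spends one turn claiming them all, and Maker's answer enters at most $a$ further sets. She has now claimed at most $a(ns/b+1)\leq n/8+a\leq n$ elements. The number of sets she has not entered is at least
$$\frac{3n}{4}-a\geq3a\gamma^t-a\geq2a\gamma^t,$$
and the free parts of these sets are disjoint. By Lemma \ref{boxwin}, Breaker completes one of them while Maker claims fewer than $n$ further elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coverprop}]
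By Lemma \ref{labels}, a stage of type (ii) or (iii) that starts with some member alive has label $t\geq1$. In particular, $n_t\leq5a\gamma^t$. In such a stage of type (ii), we have $|U|\leq(n_t-1)b'$, so it lasts at most $n_tb'/b$ rounds. Maker thus claims at most $5a^2\frac{b'}{b}\gamma^t$ elements in it.

Consecutive labels differ by $s+1$, and
$$\gamma^{s+1}\geq\left(1+\frac ab\right)^{s+1}\geq1+\frac{a(s+1)}{b}\geq\frac98.$$
So over any initial run of such stages, the number of elements Maker claims is at most
$$5a^2\,\frac{b'}{b}\,\gamma^{b'-b}\sum_{i\geq0}\left(\frac89\right)^i=45\,a^2\,\frac{b'}{b}\,\gamma^{b'-b}.$$
Her new elements therefore do not cover $\mathcal{R}$, and by induction every stage starts with some member alive.

As the labels decrease, a stage of type (i) or (iii) eventually occurs, and in it Breaker occupies a member of $\mathcal{R}$. By Lemma \ref{scattered}, Maker claims at most $10a\gamma^{b'-b}$ elements in this last stage. In total, she claims at most $j$.
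\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bounds. Take $m$ disjoint boxes of size $b'$, and let the winning sets be the sets meeting every box. If $a'<m$, Breaker wins the $(a':b')$ game by claiming a whole box in his first turn. By Lemma \ref{boxlose}, Maker wins the $(a:b)$ game for every $m$ if $b\leq a$, and for $m=\lceil\gamma^{b'-b}\rceil-1$ if $b>a$. Both lower bounds follow.

Now let $b>a$ and put $a'=2j+a$, so that $a'\leq111a^2\frac{b'}{b}\gamma^{b'-b}$. Assume Breaker wins the $(a':b')$ game on $(X,\mathcal{F})$. We must show that he wins the $(a:b)$ game. He plays it in cycles, and ensures that each cycle starts in a $(j+a)$-safe position with Maker to move. The empty position is $a'$-safe, so the first cycle starts in this way.

After Maker's first turn in a cycle, the position $(M,B)$ is $j$-safe. By Observation \ref{replies}, its family of replies has no cover of size at most $j$. By Proposition \ref{coverprop}, Breaker can occupy a reply $R$ while Maker claims a set $T$ of at most $j$ elements. He then ends his turn and the cycle. Since $(M,B\cup R)$ is $a'$-safe, the position $(M\cup T,B\cup R)$ is $(a'-j)$-safe, that is, $(j+a)$-safe. The actual position differs from it only by extra elements of Breaker, so the next cycle starts as required.

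Every cycle contains a turn of Maker, so some cycle starts with the board full. That position is $0$-safe, and hence Maker owns no winning set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{logcor}]
We use the inequalities $\frac1b\leq\ln\frac{b}{b-1}\leq\frac{1}{b-1}$. For the first part, we may assume $b'>b$. Then $b'-b\leq(b-1)(\ln a-\ln\ln a-5)$ and $b'/b\leq\ln a$, so Theorem \ref{main} gives
$$A(1,b,b')\leq111\ln a\cdot\frac{a}{e^5\ln a}<a.$$
For the second part, $b'-b>b\ln(a+1)$ gives $A(1,b,b')\geq e^{(b'-b)/b}-1>a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transcor}]
Put $a=\lceil|X|/\tau\rceil-1$. The image of a smallest cover under a uniformly random automorphism meets a given set of $a$ elements in $a\tau/|X|<1$ elements on average. So in the $(a:\tau)$ game, some cover of size $\tau$ is still free after Maker's first turn, and Breaker wins by claiming it.

The assumption on $b$ gives $b\geq2$ and, if $r$ is large enough,
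$$\tau\leq\frac{(b-1)\ln(|X|/\tau)}{1+\varepsilon}\leq(b-1)(\ln a-\ln\ln a-4).$$
By Corollary \ref{logcor}, Maker does not win the $(1:b)$ game.
\end{proof}

This determines $A(a,b,b')$ up to a factor $O(a^2b'/b)$, and it would be good to know whether the box game is extremal up to an absolute constant. The larger question remains the one from the introduction. Is there an absolute constant $C$ such that Breaker, moving first, wins every $(1:b)$ game with $b\geq C/p_c$?

\end{document}
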